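# Relativistic (k,n)-threshold quantum secret sharing with unknown motion of the shares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum shares that travel in accelerated cavities are distorted by mode mixing and particle creation. In the known Gaussian (2,3)-threshold protocol, this lowers the fidelity at second order in the acceleration, even with infinite squeezing. We show that the loss can be removed for every admissible threshold, without expanding in the acceleration and without knowing the trajectories. We also determine the energy cost. Let each cavity hold $N$ massless scalar fields with energy at most $E$, in units of the fundamental frequency. For trips of bounded acceleration and duration, the largest secret that can be shared with small error has $\pi\sqrt{2NE/3}$ nats to leading order. Below this rate the error is exponentially small in $\sqrt E$, already for one field. Demanding zero error costs exactly one field: the optimum becomes $\pi\sqrt{2(N-1)E/3}$, and a single field cannot protect even one qubit. With two fields we give an explicit (2,3) scheme whose fidelity is one on all trajectories. All the schemes have perfect secrecy.

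## I. Introduction

Quantum secret sharing is well understood for shares that reach the players undisturbed, both for finite-dimensional secrets [1,2] and for continuous variables [3]. A share that is carried from one stationary laboratory to another must, however, be accelerated, and acceleration acts on the field that stores it. Ahmadi, Wu and Sanders [4] computed this effect for a Gaussian (2,3)-threshold protocol with each share in one mode of a rigid cavity. They expanded in $h$, the product of proper acceleration and cavity length, and found a fidelity deficit of order $h^2$ that survives at infinite squeezing. They proposed general thresholds as a further problem. Here we treat all thresholds and optimize over all encodings and decodings.

A $(k,n)$-threshold scheme divides a quantum state among $n$ players so that any $k$ can recover it and any $k-1$ learn nothing. Such schemes exist precisely when $k\le n\le 2k-1$ [1]. We give each share its own cavity and its own trip, which covers both the distribution and the later journey to the other players. A known trip could in principle be undone by a multimode Bogoliubov transformation. We therefore require one encoder, and one decoder per authorized set, to work for all trips.

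Let $d(E,\varepsilon)$ be the largest dimension of a secret that can be shared with infidelity at most $\varepsilon$ and energy at most $E$ per cavity. Put $S_N(E)=\pi\sqrt{2NE/3}$, the leading entropy of a *motionless* cavity with $N$ fields. Fix any bound $h_0<2$ on $|h|$ and any bound on the duration. (A rigid cavity exists only for $|h|<2$.) For every $\nu>1/3$ we prove

$$
S_N(E)-C\Big(E^{\nu}+\ln\frac1\varepsilon\Big)\le \ln d(E,\varepsilon)\le S_N(E)+\frac12\ln\frac1{1-\varepsilon}. \tag{1}
$$

This includes $N=1$, the model of Ref. [4]. At zero error the answer is different:

$$
d(E,0)=1\quad(N=1),\qquad \ln d(E,0)=S_{N-1}(E)+O(\ln E)\quad(N\ge2). \tag{2}
$$

Moving cavities have been studied since the work of Moore [5], and we use the rigid model of Refs. [6,7]. Their excitation can be avoided by timing or shaping the motion [6,8], which requires control of the trajectory. Protection against unknown motion has been obtained from symmetry. Bartlett and Terno [9] used noiseless subsystems against Lorentz transformations. Chęcińska and Dragan [10], whose work is closest to ours, observed that the generator rotating two identical fields into each other is conserved by any Bogoliubov transformation acting equally on both. They used its eigenvalue to carry a message.

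Field rotations give no protected qubit for one field and at most a qubit for two. For fixed $N$ they protect a dimension polynomial in $E$, that of an irreducible representation of $O(N)$. We obtain dimensions exponential in $\sqrt E$ because cavity motion produces only special Bogoliubov transformations, the reparametrizations of a circle. Such transformations also describe driven conformal field theories [11]. Codes built from conformal primary states have been studied for a different purpose, protection against local noise [12,13]. Our coding tools are the noiseless subsystems and the convexity argument of Knill, Laflamme and Viola [14]; see Ref. [15] for recent developments in approximate correction.

Section II describes the exact evolution of the cavity field. Section III shows that the possible evolutions nearly lie in a small linear space, although they span a large algebra. Section IV constructs the protocols and proves their optimality, and Section V discusses the results. We set $c=\hbar=1$ and take the cavity length to be $\pi$. The letter $C$ denotes constants that may change from line to line and never depend on $E$ or on the error.

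## II. Background

In this section we write the evolution in non-perturbative form and collect the published facts that we need.

A cavity in 1+1 dimensions contains $N$ real massless scalar fields with Dirichlet boundary conditions. Its Fock space is $\mathcal F$, with vacuum $\Omega$. We write most formulas for one field, since all $N$ transform alike.

A *trip* is a piecewise continuous function $h(\tau)$ on a finite interval with $\sup|h|<2$. Here $\tau$ is the proper time and $h/\pi$ the proper acceleration at the centre. The cavity is inertial before and after the trip. We write $\mathcal T(h_0,\tau_0)$ for the set of trips with $|h|\le h_0$ and duration at most $\tau_0$.

In comoving coordinates $0\le y\le\pi$, the metric is

$$
ds^2=-[1+h(\tau)w(y)]^2d\tau^2+dy^2,\qquad w(y)=\frac{|y|}{\pi}-\frac12 .
$$

Extend $w$ from $[-\pi,\pi]$ with period $2\pi$. Its Fourier coefficients are $\hat w_m=-2/(\pi m)^2$ for odd $m$ and zero otherwise. Extend the field $\phi$ and its momentum $\Pi$ as odd periodic functions. The field equations become

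$$
\partial_\tau \jmath+\partial_y[(1+hw)\jmath]=0,\qquad \jmath=\sqrt\pi\,(\partial_y\phi-\Pi).
$$

Thus $\jmath$, which determines the field, is a density transported along the rays

$$
\dot y=1+h(\tau)w(y). \tag{3}
$$

Let $f$ send the initial point of a ray to its final point, and put $g=f^{-1}$. For $u=\sum_m\hat u_me^{imy}$ define

$$
J(u)=\int\frac{dy}{2\pi}\,u\,\jmath=\sum_{m>0}\sqrt m\,(\hat u_ma_m^\dagger+\hat u_{-m}a_m),\qquad \|u\|_{1/2}^2=\sum_m|m||\hat u_m|^2 .
$$

The evolution operator $U_g$ of the trip then satisfies

$$
U_gJ(u)U_g^\dagger=J(u\circ g),\qquad U_{g_2\circ g_1}=U_{g_1}U_{g_2}. \tag{4}
$$

Identities between these unitaries hold up to a phase.

Let $\mathcal G_\Lambda$ consist of the orientation-preserving $C^1$ circle diffeomorphisms for which $\ln g'$ has Lipschitz constant at most $\Lambda$. On this set $g'$, $1/g'$ and $g''$ are uniformly bounded. Products and inverses lie in some $\mathcal G_{\Lambda'}$, with $\Lambda'$ depending only on $\Lambda$.

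We recall why $U_g$ exists for such $g$; compare Refs. [16,17]. Composition with $g$ preserves commutators, and it is bounded and invertible in $\|\cdot\|_{1/2}$. The symmetrized vacuum expectation of $J(u)J(\tilde u)$ is

$$
-\iint\frac{dy\,dz}{4\pi^2}\,u'(y)\,\tilde u'(z)\ln\Big|2\sin\frac{y-z}2\Big| .
$$

A change of variables shows that, in the transformed vacuum, the logarithm gains the term

$$
\Theta(y,z)=\ln\frac{\sin\frac12[g(y)-g(z)]}{\sin\frac12(y-z)} .
$$

The second moments of that state are therefore

$$
X_{ml}:=\langle a_ma_l\rangle=\sqrt{ml}\,\hat\Theta_{m,l},\qquad Y_{ml}:=\langle a_m^\dagger a_l\rangle=-\sqrt{ml}\,\hat\Theta_{-m,l}. \tag{5}
$$

Their Hilbert–Schmidt norms are at most $\|\nabla\Theta\|_2$, where $L^2$ norms use normalized measure. This is finite because $\Theta$ is Lipschitz. By Shale's criterion [18], $U_g$ exists, and

$$
U_g\Omega=c_g\,e^{\frac12a^\dagger\cdot Za^\dagger}\Omega,\qquad Z=X(1+Y)^{-1},\qquad 0<|c_g|\le1. \tag{6}
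$$

The formula for $Z$ follows by inserting $a\,U_g\Omega=Za^\dagger U_g\Omega$ into the definition of $X$.

For constant $h$, the map $r_h(y)=\omega_h\int_0^y(1+hw)^{-1}$ turns the flow (3) into a rotation. Here $\omega_h=h/[2\,\mathrm{artanh}(h/2)]$ and $\omega_0=1$. The basic building block of Ref. [4], uniform acceleration for a time $t$, is thus exactly

$$
U(h,t)=U_{r_h}e^{-i\omega_htL_0}U_{r_h}^\dagger, \tag{7}
$$

where $L_0\ge0$ is the inertial Hamiltonian. We call its eigenspaces *levels*.

Put $J_m=J(e^{-imy})$ and $L_m=\frac12\sum_l:\!J_{m-l}J_l\!:$, summed over the fields. These operators represent the Virasoro algebra with central charge $N$. We use two standard facts.

**(V1)** For smooth real $v$, the operator $T(v)=\sum_m\hat v_mL_{-m}$ is essentially self-adjoint on the span of the levels, and $e^{itT(v)}=U_{g_t}$, where $g_t$ is the flow of $v$ [16,19]. Such flows generate the group of smooth orientation-preserving circle diffeomorphisms [20].

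**(V2)** Let $\mathcal P_j$ be the space of *primary* vectors of level $j$, those annihilated by all $L_m$ with $m>0$. Let $\mathcal V_j$ be the irreducible module of lowest weight $j$. Then

$$
\mathcal F=\bigoplus_{j\ge0}\mathcal P_j\otimes\mathcal V_j, \tag{8}
$$

and the $L_m$ act only on the second factors. Write $P(x)=\prod_{m\ge1}(1-x^m)^{-1}=\sum_jp(j)x^j$, so that $p(j)$ counts the partitions of $j$. For $N\ge2$, the character of $\mathcal V_j$ is $x^jP(x)$ if $j\ge1$ and $(1-x)P(x)$ if $j=0$. For $N=1$ and $j=l^2$, it is $(x^{l^2}-x^{(l+1)^2})P(x)$ [21].

Since $\mathcal F$ has character $P^N$, the multiplicities $\mu_j=\dim\mathcal P_j$ are given by

$$
\sum_j\mu_jx^j=\begin{cases}\sum_{l\ge0}x^{l^2},&N=1,\\[2pt] P(x)^{N-1}+x,&N\ge2.\end{cases} \tag{9}
$$

For $N\ge2$ they are nondecreasing in $j$.

We also need two counting estimates:

$$
\dim\{L_0\le E\}\le\inf_{\beta>0}e^{\beta E+N\pi^2/6\beta}=e^{S_N(E)},\qquad p(E)\ge\frac{e^{S_1(E)}}{CE}. \tag{10}
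$$

The first follows from $\ln P(e^{-\beta})\le\pi^2/6\beta$, and the second from the Hardy–Ramanujan formula [22].

A trip thus acts through a single circle map. We keep all modes throughout the trip, rather than discarding all but one after each building block.

## III. Methods

In this section we study the linear span of the evolution operators, since this span decides what a decoder can correct. We first bound the distortion that a trip can cause.

**Lemma 1.** *Every trip in $\mathcal T(h_0,\tau_0)$ has $g\in\mathcal G_\Lambda$, where*

$$
\Lambda=\frac{4h_0}{\pi}\,\frac{1+\tau_0/\pi}{1-h_0/2}\,e^{h_0\tau_0/\pi}.
$$

*Proof.* Rays have speed between $1-h_0/2$ and $2$, so each meets $\pi\mathbb Z$ finitely often. Away from these points $w'=\pm1/\pi$. Integrating the logarithmic derivative of the separation of two rays and using dominated convergence gives

$$
\ln f'(y)=\int h(\tau)\,w'(y(\tau))\,d\tau .
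$$

Two rays starting a distance $\delta$ apart stay within $\Delta=e^{h_0\tau_0/\pi}\delta$ of each other. They see different values of $w'$ only when the trailing ray is within $\Delta$ of the next point of $\pi\mathbb Z$. This lasts a total time at most $(2\tau_0/\pi+2)\Delta/(1-h_0/2)$, during which the integrands differ by at most $2h_0/\pi$. Hence $f\in\mathcal G_\Lambda$. Following the rays backwards gives the same bound for $g$. ∎

Next we continue $U_g$ to complex maps near the identity. Let $\mathcal F_K$ be the subspace in which each field has at most $K$ quanta, all in modes $m\le K$. Fix $\alpha\in(1/2,1)$. For complex periodic $v$ define

$$
\|v\|_*=K\|v\|_\infty+\|v'\|_\infty+[v']_\alpha ,
$$

where $[\cdot]_\alpha$ is the Hölder seminorm.

**Lemma 2.** *There are $\delta_0>0$ and $C$, depending only on $\alpha$ and $N$, and a holomorphic map $v\mapsto\hat U(v)$ from the ball $\|v\|_*<\delta_0$ to the operators $\mathcal F_K\to\mathcal F$, such that*

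$$
\|\hat U(v)\|\le e^{CK\|v\|_*}. \tag{11}
$$

*If $v$ is real with Lipschitz derivative and $g=\mathrm{id}+v$, then $U_g|_{\mathcal F_K}=c_g\hat U(v)$, where $c_g=\langle\Omega|U_g|\Omega\rangle$.*

*Proof.* By taking tensor powers we may assume $N=1$. Write $\delta=\|v\|_*$.

*The vacuum.* Put $\theta=y-z\in[-\pi,\pi]$ and $\Delta=v(y)-v(z)$. Then

$$
\Theta=\ln\big[\cos(\Delta/2)+\cot(\theta/2)\sin(\Delta/2)\big].
$$

Since $|\Delta|\le\delta|\theta|$, the bracket is $1+O(\delta)$. So $\Theta$ is defined for complex $v$, is holomorphic in $v$, and is continuous across $\theta=0$. Moreover,

$$
\partial_y\Theta=\frac{\theta v'(y)-\Delta}{\theta(\theta+\Delta)}+O(\delta)=O(\delta|\theta|^{\alpha-1}),
$$

and the same bound holds for $\partial_z\Theta$. As $\alpha>1/2$, we get $\|\nabla\Theta\|_2\le C\delta$. The matrices $X,Y$ in (5) are thus bounded in Hilbert–Schmidt norm and have holomorphic entries, so they are holomorphic. For small $\delta_0$ so is $Z=X(1+Y)^{-1}$, and $\|Z\|_{\rm HS}\le C\delta$.

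*The modes.* For $\xi\in\mathbb C^K$ put $u=\sum_{m=1}^K\xi_me^{imy}/\sqrt m$. Define $A,B:\mathbb C^K\to\ell^2$ by

$$
J\big(u(y+v(y))\big)=(A\xi)\cdot a^\dagger+(B\xi)\cdot a .
$$

Let $\zeta=u(y+v)-u=\sum_{r\ge1}v^ru^{(r)}/r!$. From $\|u^{(r)}\|_2\le K^{r-1/2}|\xi|$ for $r\ge1$, we obtain

$$
\|\zeta\|_2\le K^{-1/2}(e^\delta-1)|\xi|,\qquad \|\zeta'\|_2\le K^{1/2}(e^\delta-1+\delta e^\delta)|\xi| .
$$

Since $\|\zeta\|_{1/2}^2\le\|\zeta\|_2\|\zeta'\|_2$, the operator norms of $A-1$ and $B$ are at most $C\delta$. The series converges uniformly on the ball, so $A$ and $B$ are holomorphic.

*The operator.* Put $\tilde A=A+ZB$ and $Q=B^T\tilde A$. Let $\Gamma(\tilde A)$ act as $\tilde A^{\otimes r}$ on $r$-particle states. Define

$$
\hat U(v)=e^{\frac12a^\dagger\cdot Za^\dagger}\,\Gamma(\tilde A)\,e^{\frac12a\cdot Qa}. \tag{12}
$$

For real $v$, Eqs. (4) and (6) give, order by order in $\xi$,

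$$
\begin{aligned}
U_ge^{\xi\cdot a^\dagger}\Omega&=c_g\,e^{\frac12a^\dagger\cdot Za^\dagger}e^{(\tilde A\xi)\cdot a^\dagger+(B\xi)\cdot a}\,\Omega\\
&=c_g\,e^{\frac12a^\dagger\cdot Za^\dagger}e^{\frac12\xi\cdot Q\xi}\,e^{(\tilde A\xi)\cdot a^\dagger}\Omega .
\end{aligned}
$$

This proves $U_g|_{\mathcal F_K}=c_g\hat U(v)$.

It remains to bound the three factors in (12). For unit vectors $\chi,\psi\in\mathcal F_K$,

$$
|\langle\chi|a\cdot Qa|\psi\rangle|\le\|Q\|\Big(\sum_{m\le K}\|a_m^\dagger\chi\|^2\Big)^{1/2}\Big(\sum_{m\le K}\|a_m\psi\|^2\Big)^{1/2}\le\sqrt2\,K\|Q\| .
$$

So the right factor, which preserves $\mathcal F_K$, has norm at most $e^{CK\delta}$. The middle factor has norm at most $(1+C\delta)^K$. On states with at most $r$ quanta, $\|a^\dagger\cdot Za^\dagger\|\le(r+2)\|Z\|_{\rm HS}$. The left factor therefore contributes at most

$$
\sum_{r\ge0}\frac{\|Z\|_{\rm HS}^r}{r!}\prod_{l=1}^r\Big(\frac K2+l\Big)=(1-\|Z\|_{\rm HS})^{-K/2-1}\le e^{CK\delta}.
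$$

This proves (11). All the series converge uniformly on the ball, so $\hat U$ is holomorphic. ∎

The operator $\hat U(0)$ is the inclusion of $\mathcal F_K$. For fixed $K$, for $\psi\in\mathcal F_K$ and $\chi$ in a level, and for real $v$ with Lipschitz derivative,

$$
\langle\chi|\hat U(v)|\psi\rangle=\langle\chi|\psi\rangle+i\sum_m\hat v_m\langle\chi|L_{-m}|\psi\rangle+O(\|v\|_*^2). \tag{13}
$$

Indeed, (V1) identifies the derivative at zero in smooth directions. The sum is finite, and $v$ is a $\|\cdot\|_*$-limit of smooth functions.

The next estimate is the main step towards Eq. (1). That holomorphic maps preserve approximability by low-dimensional spaces is an idea of Cohen and DeVore [23]. We need to control the dependence on the energy, and we argue directly.

**Lemma 3.** *Fix $\Lambda$ and $\nu>1/3$, and put $K=\lceil3\sqrt E\ln E\rceil$. For all large $E$ and all $0<\eta<1$, there is a linear space $\mathcal A$ of operators $\mathcal F_K\to\mathcal F$ with*

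$$
\ln\dim\mathcal A\le C\big(E^\nu+\ln(1/\eta)\big),
$$

*such that $U_g|_{\mathcal F_K}$ is within operator-norm distance $\eta$ of $\mathcal A$ for every $g\in\mathcal G_\Lambda$.*

*Proof.* Choose $s\in(0,1/4)$ with $(1+2s)/3<\nu$. Put $\alpha=1/2+s$ and $M=\lceil K^{2/3}\rceil$. Then $M^{1+2s}\le CE^\nu$.

*A coarse net.* Lift each $g$ to $\mathbb R$ with $g(0)\in[0,2\pi)$. Round its values at the points $2\pi l/M$, $0\le l\le M$, to multiples of $M^{-2}$. This divides $\mathcal G_\Lambda$ into at most $(CM^2)^{M+1}$ classes. Second derivatives are bounded, so by linear interpolation two members of a class differ by at most $CM^{-2}$ everywhere. Choose a representative $g_0$ of each class. Every member then has the form

$$
g=(\mathrm{id}+v)\circ g_0,\qquad\|v\|_\infty\le CM^{-2},\qquad\|v''\|_\infty\le C,
$$

and $U_g=U_{g_0}U_{\mathrm{id}+v}$.

*Separation of scales.* Let $p_j$ be a best uniform approximation to $v$ by trigonometric polynomials of degree at most $2^j$. By Jackson's theorem, and by comparison with the zero polynomial,

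$$
\|v-p_j\|_\infty\le C\min(M^{-2},4^{-j}).
$$

Put $v_1=p_1$ and $v_j=p_j-p_{j-1}$ for $j\ge2$. Bernstein's inequality gives

$$
\|v_j\|_*\le C\big(K+2^{j(3/2+s)}\big)\min(M^{-2},4^{-j}).
$$

Split the following sum at $2^j=M$, and use $s<1/4$ and $K\le M^{3/2}$:

$$
\sum_{j\ge1}2^{js}\|v_j\|_*\le C\big(KM^{s-2}+M^{2s-1/2}\big)\le CM^{2s-1/2}.
$$

For large $E$ this is below $\delta_0$. By Lemma 2, the function

$$
G(z)=\hat U\Big(\sum_{j\ge1}z^jv_j\Big)=\sum_{r\ge0}G_rz^r
$$

is holomorphic for $|z|<2^s$ and bounded there by $\exp(CM^{1+2s})$. Cauchy's estimate gives $\|G_r\|\le2^{-sr}\exp(CM^{1+2s})$. Hence $\hat U(v)=G(1)$ is within $\eta$ of $\sum_{r\le r_0}G_r$, for an integer $r_0$ that is independent of $v$ and satisfies

$$
r_0\le C\big(M^{1+2s}+\ln(1/\eta)\big).
$$

*Counting.* Let $\hat U_l$ be the $l$-linear Taylor coefficient of $\hat U$ at zero. For $r\ge1$,

$$
G_r=\sum_{l\ge1}\ \sum_{j_1+\dots+j_l=r}\hat U_l(v_{j_1},\dots,v_{j_l}).
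$$

There are $2^{r-1}$ terms. Each $v_j$ lies in a fixed space of dimension $2^{j+1}+1\le8^j$, so each term lies in a fixed space of dimension at most $8^r$. Thus $\sum_{r\le r_0}G_r$ lies in a space $\mathcal A_0$, independent of $v$, of dimension at most $2\cdot16^{r_0}$.

Let $\mathcal A$ be the sum of the spaces $U_{g_0}\mathcal A_0$ over all representatives. Since $|c_{\mathrm{id}+v}|\le1$, it approximates every $U_g|_{\mathcal F_K}$ within $\eta$. Finally, $\ln\dim\mathcal A\le C(M\ln M+r_0)$. ∎

The exact span is much larger. Using (8), define the von Neumann algebra

$$
\mathcal M=\bigoplus_j1_{\mathcal P_j}\otimes\mathcal B(\mathcal V_j).
$$

**Lemma 4.** *(i) For every $\Lambda$ and every $g\in\mathcal G_\Lambda$, we have $U_g\in\mathcal M$.*

*(ii) Let $0<h_0<2$ and $\tau_0>0$. Suppose that $\sigma$ is trace class and $\mathrm{tr}(\sigma U_g)=0$ for all trips in $\mathcal T(h_0,\tau_0)$. Then $\mathrm{tr}(\sigma O)=0$ for all $O\in\mathcal M$.*

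*Proof.* (i) For smooth $g$ this follows from (V1) and (V2). In general, mollify $g$ to obtain smooth diffeomorphisms $g_l\to g$ in $C^1$ with bounded second derivatives. Then $v_l=g\circ g_l^{-1}-\mathrm{id}$ tends to zero in $\|\cdot\|_*$ for each $K$. By Lemma 2, $U_{\mathrm{id}+v_l}\to1$ strongly for suitable phases. Hence $U_{g_l}=U_gU_{\mathrm{id}+v_l}^\dagger\to U_g$ strongly, and $U_g\in\mathcal M$.

(ii) For $|h|\le h_0$ and real $t$, put $H(h,t)=U(-h,t)U(h,t)$, with $U(h,t)$ given by (7). For $t>0$ this is a hop from rest to rest. Since $H(h,t)^{-1}=H(-h,-t)$, the finite products of these operators form a group $\mathcal H$.

We use positivity of the energy, as in the Reeh–Schlieder argument [24]. The function

$$
\mathrm{tr}\big[\sigma\,H(h_r,t_r)\cdots H(h_1,t_1)\big]
$$

vanishes when all $t_l\in(0,\tau_0/2r)$. By (7), it is holomorphic in each $t_l$ in the lower half-plane and continuous up to the real axis. Apply Schwarz reflection and the identity theorem to one variable at a time. The function then vanishes for all real arguments. By the bicommutant theorem, $\mathrm{tr}(\sigma\,\cdot)$ vanishes on $\mathcal H''$. It remains to show that $\mathcal H'\subset\mathcal M'$.

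Let $O\in\mathcal H'$. It commutes with $H(0,t)=e^{-2itL_0}$, so $O$ and $O^\dagger$ preserve each level. For the hop $H(h,1)$, Eq. (3) gives $f(y)=y+2+hb(y)+O(h^2)$ uniformly in $y$, where

$$
b(y)=\int_0^1w(y+\tau)\,d\tau-\int_1^2w(y+\tau)\,d\tau,\qquad \hat b_m=\frac{i\hat w_m}{m}(e^{im}-1)^2\quad(m\ne0).
$$

Thus $H(h,1)=e^{-2iL_0}U_{\mathrm{id}+v_h}$ with $v_h=-hb+O(h^2)$ in the uniform norm. By Lemma 1, $\|v_h\|_*=O(h)$ for each fixed $K$.

Now $O$ commutes with $U_{\mathrm{id}+v_h}$. Take the matrix element of this commutator between $\psi$ of level $j$ and $\chi$ of level $j+m$. The term of order $h$ in (13) gives

$$
\hat b_m\,\langle\chi|[O,L_{-m}]|\psi\rangle=0 .
$$

Since $\hat b_m\neq0$ for odd $m$, the operator $O$ commutes with all odd $L_m$ on the span of the levels. Their commutators give the even $L_m$. By (8) and Schur's lemma, $O=\bigoplus_jO_j\otimes1_{\mathcal V_j}$, which belongs to $\mathcal M'$. ∎

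Lemmas 3 and 4 explain the difference between Eqs. (1) and (2). An approximate code has to correct only a small space of errors. An exact code has to correct all of $\mathcal M$, however short and gentle the trips are.

## IV. The relativistic protocol

In this section we define the task, construct the schemes, and show that their rates cannot be improved.

Fix $N\ge1$, $k\le n\le2k-1$, $0<h_0<2$ and $\tau_0>0$. A *scheme* consists of an encoding channel from $\mathbb C^d$ into $n$ cavities, and a decoding channel for each set of $k$ cavities. These channels do not depend on the trips. We impose three conditions.

* **Energy.** The initial state of each cavity is supported on $L_0\le E$.
* **Secrecy.** The state of any $k-1$ cavities is independent of the secret.
* **Recovery.** Let each cavity make an arbitrary trip in $\mathcal T(h_0,\tau_0)$. For every pure state $\Psi$ of the secret and a reference system, the output $\rho$ of each decoder has fidelity $F=\langle\Psi|\rho|\Psi\rangle\ge1-\varepsilon$.

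Let $d(E,\varepsilon)$ be the largest $d$ for which a scheme exists.

**Theorem.**

*(a) For every $\nu>1/3$ there is $C=C(\nu,N,k,h_0,\tau_0)$ such that Eq. (1) holds for all integers $E\ge1$ and all $0<\varepsilon<1$.*

*(b) For $N=1$, no scheme has $d\ge2$ and $\varepsilon=0$, even without the energy condition.*

*(c) For $N\ge2$, $\ln d(E,0)=S_{N-1}(E)+O(\ln E)$. This rate is attained by schemes that have $F=1$ on all trips of any duration. If $n=2k-1$, then $d(E,0)\le\mu_E$. For $(k,n)=(2,3)$, equality holds whenever $\mu_E\ge3$.*

For example, with two fields and $E\ge3$, the optimal perfect (2,3) scheme has secret dimension exactly $p(E)$.

### A. Distribution of quantum shares

The dealer first applies the polynomial code of Cleve, Gottesman and Lo [1]. For each prime $q\ge2k$, this is a perfect $(k,n)$ scheme in which the secret and each share have dimension $q$. The dealer then places each share in a cavity by an isometry $V:\mathbb C^q\to\mathcal F$. This isometry and the motion act on each share separately, so secrecy is exact at all times. We use two choices of $V$.

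*The approximate code.* Take $K$ as in Lemma 3, and put $\mathcal S=\mathcal F_K\cap\{L_0\le E\}$. We claim that

$$
\ln\dim\mathcal S\ge S_N(E)-C\ln E \tag{14}
$$

for large $E$. Give each field the energy $E'=\lfloor E/N\rfloor$. Its number states correspond to partitions of $E'$. By (10), the fraction of these with a part larger than $K$ is at most

$$
\frac{E'e^{S_1(E'-K)}}{p(E')}\le CE^2e^{-K/\sqrt E}\le\frac CE .
$$

Conjugation of partitions gives the same bound for those with more than $K$ parts. So $\dim\mathcal S\ge[p(E')/2]^N$, which proves (14).

Take $\Lambda$ from Lemma 1, and take $\mathcal A$ from Lemma 3 with $\eta=\sqrt\varepsilon/(2k)$. Restrict its operators to $\mathcal S$ and adjoin the inclusion $\mathcal S\to\mathcal F$. Let $A_1,\dots,A_R$ be a basis of the resulting space. If $2qR^4\le\dim\mathcal S$, there is an isometry $V:\mathbb C^q\to\mathcal S$ with

$$
V^\dagger A_a^\dagger A_bV=\lambda_{ab}\,1\qquad\text{for all }a,b. \tag{15}
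$$

This is the construction of Ref. [14], which we recall. Put $t=(q-1)(R^2+1)+1\le2qR^2$. Choose unit vectors $\psi_1,\dots,\psi_t\in\mathcal S$ successively, each orthogonal to all $A_a^\dagger A_b\psi_l$ with earlier $l$. This imposes fewer than $\dim\mathcal S$ conditions at each step.

The $t$ Hermitian matrices $(\langle A_a\psi_l|A_b\psi_l\rangle)_{ab}$ lie in a real space of dimension $R^2$. Tverberg's theorem [25] divides them into $q$ groups whose convex hulls have a common point $\lambda$. If $\gamma_l$ are the convex weights within group $x$, set $V|x\rangle=\sum_{l\in x}\sqrt{\gamma_l}\,\psi_l$. Then (15) holds.

By Bertrand's postulate, Lemma 3 and (14), the prime $q$ can be chosen with

$$
\ln q\ge S_N(E)-C\big(E^\nu+\ln(1/\varepsilon)\big). \tag{16}
$$

If $E$ is too small for the estimates above, or no prime $q\ge2k$ fits, a larger $C$ makes the right side negative. The trivial scheme with $d=1$ then suffices.

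*The perfect code.* For $N\ge2$, let $V$ be any isometry into the primary space $\mathcal P_E$. Equations (9) and (10) give

$$
\ln\mu_E\ge(N-1)\ln p\big(\lfloor E/(N-1)\rfloor\big)\ge S_{N-1}(E)-C\ln E
$$

for large $E$, and we take a prime $q\in[\mu_E/2,\mu_E]$.

For $(k,n)=(2,3)$ we can take $q=\mu_E$ itself when $\mu_E\ge3$. A perfect (2,3) scheme with secret and shares of dimension $q$ is obtained from an absolutely maximally entangled state of four $q$-level systems [26]. Such states exist for all $q\ge3$: orthogonal Latin squares give $q\ne6$, and Ref. [27] gives $q=6$.

### B. Players' collaboration

The $k$ collaborating players decode each cavity separately and then apply the decoder of the threshold code.

#### 1. Approximate reconstruction

By (15), the map $A_aVx\mapsto x\otimes A_aV|0\rangle$, for $x\in\mathbb C^q$, preserves inner products. Extend it to an isometry $W$ from $\mathcal F$ into $\mathbb C^q$ tensored with an ancilla. Each player applies $W$, which does not depend on the trip.

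For any trip there is an operator $A$ in the span of the $A_a$ with $\|(U_g-A)V\|\le\eta$. We have $WAVx=x\otimes e_A$, where the norm of $e_A=AV|0\rangle$ differs from one by at most $\eta$. Normalizing $e_A$ gives a unit vector $e_g$ with

$$
\big\|WU_gV-1\otimes|e_g\rangle\big\|\le2\eta .
$$

For $k$ cavities these errors add to at most $2k\eta$. The purified output is therefore within norm distance $2k\eta$ of $\Psi$ tensored with a unit vector. Hence $1-F\le(2k\eta)^2=\varepsilon$. Together with (16), this proves the lower bound in part (a).

The result extends to the continuous-variable secrets of Ref. [4]. Let the secret be any state of one bosonic mode with mean photon number at most $\bar n$. The dealer tests whether the photon number is below $q$ and substitutes the vacuum if it is not. The test fails with probability at most $\bar n/q$, so it causes infidelity at most $2\bar n/q$. The triangle inequality for $\sqrt{1-F}$ bounds the total infidelity by $4\bar n/q+2\varepsilon$. Choosing $\varepsilon=e^{-\kappa\sqrt E}$ in (16), with $\kappa>0$ small enough, gives

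$$
1-F\le C(1+\bar n)\,e^{-\kappa\sqrt E}. \tag{17}
$$

This holds for a single field, every authorized set, and all trips in $\mathcal T(h_0,\tau_0)$. In contrast with Ref. [4], the infidelity at fixed acceleration tends to zero as the energy grows.

#### 2. Perfect reconstruction

In the decomposition (8), a share stored in $\mathcal P_E$ is a vector $x\otimes\chi_E$, where $\chi_E$ is the lowest-weight vector of $\mathcal V_E$. By Lemmas 1 and 4(i), every trip acts as

$$
U_g(x\otimes\chi_E)=x\otimes\chi_E(g),
$$

with $\chi_E(g)$ independent of $x$. Particles are created and modes are mixed, but only the second factor changes. The player discards that factor and obtains the share exactly. This proves the existence statements in part (c).

A small example can be written out. Take two fields, with mode operators $a_m$ and $b_m$, and define

$$
\begin{aligned}
|\bar0\rangle&=\tfrac1{\sqrt{48}}(a_1^\dagger+ib_1^\dagger)^3\,\Omega,\\
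|\bar1\rangle&=\tfrac1{\sqrt{48}}(a_1^\dagger-ib_1^\dagger)^3\,\Omega,\\
|\bar2\rangle&=\tfrac1{\sqrt2}(a_1^\dagger b_2^\dagger-a_2^\dagger b_1^\dagger)\,\Omega .
\end{aligned}
$$

These vectors are orthonormal and have level 3. On them, $L_1$ acts as $\sqrt2(a_1^\dagger a_2+b_1^\dagger b_2)$ and $L_2$ acts as $(a_1^2+b_1^2)/2$. Both give zero. Since $L_1$ and $L_2$ generate all $L_m$ with $m>0$, the vectors are primary.

Combining them with the qutrit code of Ref. [1] gives

$$
|x\rangle\longmapsto\frac1{\sqrt3}\sum_{r\in\mathbb Z_3}|\overline{r}\rangle\,|\overline{r+x}\rangle\,|\overline{r+2x}\rangle . \tag{18}
$$

This (2,3) scheme has perfect secrecy and unit fidelity for any three trips. Since $\mu_2=2$, part (c) shows that no smaller energy allows this for a qutrit with two fields.

### C. Optimality

We use a quantitative form of the fact that a share cannot be smaller than the secret [2]. Let $B$ be a set of players whose joint state is independent of the secret. Suppose that the share of a further player, Player 1, is supported on a subspace of dimension $D$ with projector $\Pi_D$. Encode half of a maximally entangled state $\Phi$ of Schmidt rank $d$. Then any decoder for $B\cup\{1\}$ has

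$$
F\le D^2/d^2 . \tag{19}
$$

To see this, average over the $D^2$ Weyl operators on the subspace, one of which is the identity. This gives

$$
\rho_{{\rm ref},B,1}\le D\,\rho_{{\rm ref},B}\otimes\Pi_D=\frac Dd\,1_{\rm ref}\otimes\rho_B\otimes\Pi_D .
$$

After the motion and the decoding, the right side becomes $(D/d)\,1\otimes\sigma$ with $\mathrm{tr}\,\sigma=D$. Its expectation in $\Phi$ is $D^2/d^2$.

By (10), we may take $D\le e^{S_N(E)}$. This proves the upper bound in part (a).

Now let $\varepsilon=0$. Let $\mathsf V$ be an isometric dilation of the encoder, and $\mathsf W$ one of the decoder of a set of $k$ players. Call an operator $O$ on their cavities *corrected* if

$$
\mathsf WO\mathsf Vx=x\otimes e_O\qquad\text{for all }x\in\mathbb C^d, \tag{20}
$$

where $e_O$ is a vector of all the remaining systems. By linearity, (20) is equivalent to the conditions $\langle x'\otimes e|\mathsf WO\mathsf V|x\rangle=0$ for all $x$, all $x'\perp x$ and all $e$.

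Perfect recovery means that $U_{g_1}\otimes\dots\otimes U_{g_k}$ is corrected for all allowed trips. With the other factors fixed, each condition has the form $\mathrm{tr}(\sigma U_{g_l})=0$ with $\sigma$ trace class. Applying Lemma 4(ii) to one cavity at a time shows that

$$
O_1\otimes\dots\otimes O_k\ \text{ is corrected for all }O_1,\dots,O_k\in\mathcal M . \tag{21}
$$

*One field.* All $\mu_j$ are at most one, so $\mathcal F$ has an orthonormal basis whose rank-one projectors lie in $\mathcal M$. Some tensor product $O$ of these projectors has $O\mathsf V\ne0$, and then $e_O\neq0$. After $O$ acts, the decoder receives a fixed pure state, so its output cannot depend on $x$. This contradicts (20) unless $d=1$. The energy condition was not used, and part (b) follows.

*Several fields.* Apply to cavity 1 the channel that measures $j$ in (8) and resets the factor $\mathcal V_j$ to its lowest-weight vector. Its Kraus operators lie in $\mathcal M$, so recovery stays perfect by (21). Secrecy is unaffected. The share is now supported on $\bigoplus_{j\le E}\mathcal P_j$. Equations (19), (9) and (10) give

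$$
d\le\sum_{j\le E}\mu_j\le1+e^{S_{N-1}(E)} .
$$

This proves the rate in part (c).

Finally, let $n=2k-1$. Divide the players other than Player 1 into two sets $B$ and $B'$ of size $k-1$. Choose $j\le E$ and a unit vector $\chi\in\mathcal V_j$ such that the projector $O=1_{\mathcal P_j}\otimes|\chi\rangle\langle\chi|$ on cavity 1 has $O\mathsf V\ne0$.

By (20) and (21), $O\mathsf V$ is proportional to an isometric encoding from which both $B\cup\{1\}$ and $B'\cup\{1\}$ recover perfectly. Equation (20) for $B'\cup\{1\}$ shows that the state of $B$ is independent of the secret. Share 1 is supported on a space of dimension $\mu_j$. Applying (19) to $B\cup\{1\}$ gives $d\le\mu_j\le\mu_E$. This completes the proof of the theorem. ∎

## V. Conclusions and Discussions

We have found the optimal rate of relativistic threshold secret sharing in rigid cavities whose motion is unknown. The order-$h^2$ loss of Ref. [4] is a property of the single-mode Gaussian protocol. In the same cavity, with the same field, the infidelity can be made exponentially small in $\sqrt E$ for all thresholds and any bound $h_0<2$. The rate can approach that of a motionless cavity. Perfect recovery is possible only in the Virasoro multiplicity spaces, and these lack the entropy of exactly one field. The case $k=n=1$ gives the same statements for sending a quantum state in a single cavity.

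The improvement has a practical price. Our encoders and decoders act on many modes and are not Gaussian. The perfect code (18) is explicit, but part (a) is an existence result and gives no efficient circuit. Its constant $C$ grows as $h_0\to2$ or $\tau_0\to\infty$. The construction depends on the trips only through $\Lambda$, however. By (7), one code therefore serves all trips with $|h|\le h_0$ that consist of a fixed number of inertial and uniformly accelerated segments, whatever their durations. This includes the trajectories of Ref. [4].

Several questions remain open. We have not determined the best error exponent, or the approximate rate for trips of unbounded duration, which our results place between $S_{N-1}(E)$ and $S_N(E)$. Our arguments also rely on the massless two-dimensional model with perfect mirrors. A mass or transverse momentum removes the description by circle maps and would require other methods.
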